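\documentclass[12pt]{iopart}
\usepackage{amssymb}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\bea}{\begin{eqnarray}}
\newcommand{\eea}{\end{eqnarray}}
\renewcommand{\Re}{\mathop{\rm Re}}
\renewcommand{\Im}{\mathop{\rm Im}}
\newcommand{\Wi}{W_{\rm inf}}
\newcommand{\Wm}{W_{\rm mod}}
\newcommand{\Km}{K_{\rm mod}}
\newcommand{\Vi}{V_{\rm inf}}
\newcommand{\mg}{\hat m}
\newcommand{\MM}{\mathcal{M}}

\begin{document}

\title{Combining SUGRA inflation and KKLT moduli stabilisation at any Hubble scale}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Multiplying the superpotentials of an inflation sector and a moduli sector
leaves a supersymmetric moduli minimum in place, but turns it into a saddle
when the Hubble rate $H$ is large compared with the gravitino mass. We show
that a one-parameter extension of this rule removes the instability. The new
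ingredient is a Green-Schwarz mixing, of strength $c$, between the inflaton and
the K\"ahler function of the moduli. The potential is obtained in closed form.
The moduli stay exactly at their vacuum values, and the tree-level dynamics of
the inflation sector is unchanged. When the inflaton $F$-term supplies the
vacuum energy, a modulus of supersymmetric mass $x\,m_{3/2}$, with $x>1$, is
stable for all $H/m_{3/2}$ if and only if $c^2(x-1)\geq1$. Thus $c=1$ suffices
for every supersymmetric AdS minimum, with any number of moduli, and
$c\gtrsim0.12$ for a typical KKLT modulus. For $F$-term hybrid inflation we also
bound the barrier against decompactification from below by a fixed fraction of
the inflationary energy. GUT-scale hybrid inflation is then compatible with a
TeV gravitino and a single KKLT exponential.
\vskip 0.1in

\noindent {\bf Keywords:} inflation, supergravity, moduli stabilisation
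\end{abstract}

\section{Introduction}

A supergravity (SUGRA) model of inflation has to share its Lagrangian with the
fields that fix the size and shape of the extra dimensions. The energy that
drives inflation depends on these moduli, and so it pushes on them. In the KKLT
scheme~\cite{KKLT} the restoring force is set by the present gravitino mass
$m_{3/2}$, and the volume modulus runs to infinity unless
$H\lesssim m_{3/2}$~\cite{KL}. Even when the modulus survives, its displacement
feeds back into the inflaton potential and can spoil slow roll.

Davis and Postma~\cite{DP} dealt with the displacement in $F$-term hybrid
inflation. Following Ach\'ucarro and Sousa~\cite{AS}, they added the K\"ahler
functions $G=K+\ln|W|^2$ of the two sectors, so that the superpotentials
multiply. A supersymmetric critical point of the moduli sector is then a
critical point of the full potential. It need not be a minimum, however. For a
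modulus of vacuum mass $m_T$ they found that stability requires
\be
m_T\, m_{3/2}\gtrsim H^2 \qquad \mbox{or} \qquad
m_T\gtrsim 2\times10^5\, m_{3/2}\, .
\label{DPbound}
\ee
A light gravitino therefore still calls for the tuned racetrack of Kallosh and
Linde (KL)~\cite{KL}. The obstruction was shown to be general in~\cite{AHS2}:
when K\"ahler functions are added, every supersymmetric AdS minimum is
destabilised by a large enough $H/m_{3/2}$.

Several other routes have been explored. One is to keep a KL sector with
$m_T\gg H$~\cite{MP}, in which case the back-reaction is an expansion in
$H/m_T$~\cite{BWW}. Another is to choose the inflaton dependence of $W$ so that
the gravitino is heavy during inflation~\cite{HKW,KS}. Multiplied
$\alpha$-attractor models also work in this way, although the modulus becomes
tachyonic below the plateau unless a vacuum is reached first~\cite{RSW}.
Antusch, Dutta and Halter~\cite{ADH} hold the modulus during inflation with a
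separate K\"ahler coupling. This produces a second minimum, whose position is
tuned to lie near the KKLT one. Sousa and Ortiz~\cite{SO} derived the mass
matrix of a general supersymmetric spectator sector, and showed statistically
that non-separable couplings can remove its tachyons. Finally, any desired
potential can be engineered by building it into the K\"ahler metric of a
nilpotent field~\cite{stream}.

In this paper we look for a rule which, like that of~\cite{AS,DP}, can be
applied to a given pair of sectors and leaves the moduli exactly in place, but
which has no bound of the type~\eref{DPbound}. We find that one extra constant
is enough. In the shift-symmetric K\"ahler potential of the inflaton $\phi$ we
replace $2\Im\phi$ by $2\Im\phi+c\,G_{\rm mod}$, with $G_{\rm mod}$ measured
from its vacuum value. The inflaton $F$-term then gives the moduli a
supersymmetric mass of order $c\,xH$, where $x\approx m_T/m_{3/2}$. The
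destabilising mass squared is only of order $xH^2$. Both effects scale with $H$
in the same way, so the outcome depends on $c^2x$ and not on the scale of
inflation.

The form of this coupling is borrowed from the Green-Schwarz term of heterotic
orbifolds~\cite{DFKZ}. The corresponding potential for the dilaton and a modulus
with a Dedekind-function superpotential was computed by L\"ust and
Mu\~noz~\cite{LM}, and our formula~\eref{V} generalises theirs. In that setting
the term is known to raise the vacuum moduli masses~\cite{BGW}, and it has been
included in inflation models where modular invariance holds some moduli at fixed
points~\cite{GLM}. To our knowledge it has not been used to couple an inflaton
to a general moduli sector. The threshold~\eref{threshold}, the control of the
time-dependent fluctuations, and the barrier~\eref{barrier} are the new results.

Section~\ref{s:back} introduces the two sectors. In section~\ref{s:mult} we
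recall why multiplication fails for KKLT. Section~\ref{s:mix} defines the mixed
theory and establishes its stability. We apply it to hybrid and large-field
inflation in section~\ref{s:inf}, and discuss its limitations in
section~\ref{s:conc}. The reduced Planck mass is set to one.

\section{Background}
\label{s:back}

\subsection{SUGRA inflation with a shift symmetry}
\label{s:sector}

We take the inflation sector to consist of a neutral field $\phi=\sigma+\rmi\rho$
and any number of other fields $\psi^a$, with
\be
K_{\rm inf}=\frac{Y^2}{2}+\hat K(\psi,\bar\psi)\, ,\qquad
Y=2\rho\, ,\qquad W=\Wi(\phi,\psi)\, .
\label{Kinf}
\ee
A canonical term $|\phi|^2$ is included in this class, as it differs from
$Y^2/2$ by the K\"ahler transformation $\Wi\to\e^{\phi^2/2}\Wi$. The $\psi^a$
include the field that breaks supersymmetry (SUSY) today. Gauge fields couple
only to the $\psi^a$, so the $D$-terms will not involve the moduli. The $F$-term
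potential is
\be
\fl
\Vi=\e^{Y^2/2+\hat K}\left(|\partial_\phi\Wi-\rmi Y\Wi|^2
+\hat K^{a\bar b}D_a\Wi\overline{D_b\Wi}-3|\Wi|^2\right) .
\label{Vinf}
\ee

We call a homogeneous solution \emph{real} if $\rho=0$ and
$\Im(\overline{W}_{\rm inf}\,\partial_\phi\Wi)=0$ along it. This is the usual
situation when the parameters and the fields are real. On such a solution
\be
\mg^2=\e^{\hat K}|\Wi|^2\, ,\qquad
F^2=\e^{\hat K}|\partial_\phi\Wi|^2\, ,\qquad
\partial_Y\Vi=0\, .
\label{real}
\ee
Here $\mg$ is the instantaneous gravitino mass, $F$ is the inflaton $F$-term, and
the derivative acts on the explicit $Y$ in~\eref{Vinf}.

Our main example is $F$-term hybrid inflation~\cite{hybrid}, with
\be
\fl
\hat K=|\phi^+|^2+|\phi^-|^2+|S|^2\, ,\quad
\Wi=(1+\sqrt3\,S)f\, ,\quad
f=m+\lambda\phi\,(v^2-\phi^+\phi^-)\, .
\label{hyb}
\ee
This is the model of~\cite{DP} with the modulus frozen. We have replaced its
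heavy O'Raifeartaigh field by a nilpotent field $S$, as in~\cite{DZ}. The
$F$-term of $S$ cancels $-3|\Wi|^2$, so $\Vi\geq0$. There is a Minkowski vacuum
at $\phi^\pm=v$, $\phi=m/\lambda$, in which $m_{3/2}=m\,\e^{v^2}\approx m$.
Inflation takes place at $\phi^\pm=\rho=0$ and $\sigma>v$, where
\be
\Vi=F^2=V_*\equiv\lambda^2v^4\, ,\qquad \mg^2=V_*s^2\, ,\qquad
s\equiv\sigma+\frac{m}{\lambda v^2}\, .
\label{valley}
\ee
For $\lambda\gtrsim3\times10^{-3}$ the amplitude of the perturbations gives
$v^2\approx5.6\times10^{-6}$~\cite{DP}.

\subsection{Supersymmetric moduli stabilisation}

Let the moduli $T^i$ have a supersymmetric critical point $T_0$ with
$\Wm\neq0$. We normalise $\Wm$ so that the K\"ahler function vanishes there, and
define
\be
u=\Km+\ln|\Wm|^2\, ,\qquad \beta=u^{i\bar\jmath}u_iu_{\bar\jmath}\geq0\, .
\ee
A linear change of variables sets $u_{i\bar\jmath}(T_0)=\delta_{ij}$. A unitary
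rotation then makes the symmetric matrix $u_{ij}(T_0)$ diagonal, with entries
$x_i\geq0$. In the resulting coordinates $z_i$, to second order,
\be
u=\sum_i\left(|z_i|^2+x_i\Re z_i^2\right) ,\qquad
\beta=\sum_i|\bar z_i+x_iz_i|^2\, .
\label{expand}
\ee
With $z_i=(z_{i+}+\rmi z_{i-})/\sqrt2$, the coefficients of $z_{i\pm}^2/2$ in $u$
and $\beta$ are $1\pm x_i$ and $(1\pm x_i)^2$ respectively. The number $x_i$ is
the modulino mass in units of the gravitino mass. The potential of the isolated
sector is $\e^u(\beta-3)$, so $T_0$ is a non-degenerate AdS minimum precisely
when all $x_i>2$~\cite{AHS2}.

For KKLT we have $\Km=-3\ln X$ with $X=T+\bar T$, and $\Wm\propto W_0+A\e^{-aT}$.
It is convenient to use
\be
\xi=aX_0\, ,\qquad \zeta=1-\e^{-a(T-T_0)}\, ,\qquad \tau=-\ln|1-\zeta|\, .
\ee
The condition $D_T\Wm(T_0)=0$ gives $\Wm/\Wm(T_0)=1+3\zeta/\xi$, while
$X/X_0=1+2\tau/\xi$. Hence, exactly,
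\be
\fl
u=\ln\left|1+\frac{3\zeta}{\xi}\right|^2-3\ln\left(1+\frac{2\tau}{\xi}\right) ,
\qquad
\beta=3\left|\frac{(1+3/\xi)\,\zeta-2\tau(1-\zeta)/\xi}{1+3\zeta/\xi}\right|^2 .
\label{KKLT}
\ee
At the minimum $u_{TT}=-(6+3\xi)/X_0^2$ and $u_{T\bar T}=3/X_0^2$, so $x=2+\xi$.
This depends only logarithmically on $W_0/A$. We use $x=70$ for numerical
estimates.

\section{Combining inflation and moduli stabilisation by multiplication}
\label{s:mult}

The rule of~\cite{AS,DP} is $G=u+G_{\rm inf}$. It gives
$V_F=\e^u(\Vi+\mg^2\beta)$, and from~\eref{expand} the moduli masses
are~\cite{AHS2}
\be
m_\pm^2=(1\pm x)^2\mg^2+(1\pm x)\Vi\, .
\label{mult}
\ee
We drop the index $i$ when no confusion can arise. For $x>1$ the function $u$
has a saddle at $T_0$, and the vacuum energy pushes $z_-$ down it. The only
opposing term is proportional to $\mg^2$. Stability therefore requires
$\Vi<(x-1)\mg^2$.

In hybrid inflation this condition is strongest at $\sigma=v$, where it reads
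\be
m>\sqrt3\,H\left(\frac1{\sqrt{x-1}}-v\right) .
\label{multbound}
\ee
This reproduces both alternatives in~\eref{DPbound}. For KKLT it gives
$m_{3/2}>0.2H$.

One cannot do better by changing the inflaton dependence of the two KKLT terms,
if the modulus is to stay supersymmetrically at $T_0$. Take $K=-3\ln X+K_{\rm inf}$
and $W=W_1+W_2\,\e^{-aT}$, with $W_1$ and $W_2$ arbitrary functions of the
inflation sector. Requiring $D_TW(T_0)=0$ for all values of these fields gives
$(3+\xi)W_2\,\e^{-aT_0}=-3W_1$. The superpotential factorises, and we are back
at~\eref{mult}. We must either add terms to $W$, as KL did, or give up the
separable K\"ahler potential. We take the second option.

\section{Combining inflation and moduli stabilisation by mixing}
\label{s:mix}

We keep the product of superpotentials, and change the argument of the inflaton
K\"ahler potential:
\be
\fl
G=u+\frac{Y^2}{2}+\hat K+\ln|\Wi(\phi,\psi)|^2\, ,\qquad
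Y=-\rmi(\phi-\bar\phi)+c\,u\, .
\label{rule}
\ee
Here $c\geq0$ is a constant, and $c=0$ is the rule of the previous section. The
shift symmetry of $K$ is intact. So is the invariance under K\"ahler
transformations of the moduli sector alone, which motivated~\cite{AS}.

It may look odd that $\Wm$ appears in the K\"ahler potential, but this is an
artefact of the variables. In terms of the chiral field
$\phi'=\phi+\rmi c\ln\Wm$ the same theory is
\bea
K&=&\Km+\frac12\left[-\rmi(\phi'-\bar\phi')+c\,\Km\right]^2+\hat K\, ,\nonumber\\
W&=&\Wm\;\Wi(\phi'-\rmi c\ln\Wm,\,\psi)\, .
\label{GS}
\eea
This is the Green-Schwarz structure, with $\phi'$ in the role of the dilaton. It
shifts under K\"ahler transformations of the moduli, and this is what ties the
constant $c$ in $K$ to the one in $W$. For KKLT, normalised to $\Km(T_0)=0$,
\be
W=\Wi(\phi',\psi)+\frac{3\zeta}{\xi}\,(1-\rmi c\,\partial_{\phi'})\Wi(\phi',\psi)
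+\Or(\zeta^2/\xi^2)\, .
\ee
In the hybrid model the leading change in $W$ is thus to shift the inflaton by
$-\rmi c$ in the coefficient of $\zeta$. The logarithm is singular only at
$\zeta=-\xi/3$, far from the region we will use.

The potential can be found without approximation. Introduce the one-form
$\theta=\rmd\phi+\rmi c\,u_i\rmd T^i$, so that the holomorphic differential of
$Y$ is $\partial Y=-\rmi\theta$. Since $Y_{i\bar\jmath}=c\,u_{i\bar\jmath}$, the
K\"ahler metric is
\be
G_{I\bar J}\,\rmd\Phi^I\rmd\bar\Phi^{\bar J}=
|\theta|^2+(1+cY)\,u_{i\bar\jmath}\,\rmd T^i\rmd\bar T^{\bar\jmath}
+\hat K_{a\bar b}\,\rmd\psi^a\rmd\bar\psi^{\bar b}\, .
\label{metric}
\ee
It is positive for $1+cY>0$, whatever the values of the moduli. With
$w=\partial_\phi\Wi/\Wi$ and $\rmd\phi=\theta-\rmi c\,u_i\rmd T^i$ we also have
\be
\partial G=(w-\rmi Y)\,\theta+(1-\rmi cw)\,u_i\rmd T^i+G_a\rmd\psi^a\, .
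\ee
The metric is block diagonal in this basis, so $V_F=\e^G(|\partial G|^2-3)$ can
be read off:
\be
V_F=\e^u\left[\Vi+\frac{\e^{Y^2/2+\hat K}}{1+cY}
\left|\Wi-\rmi c\,\partial_\phi\Wi\right|^2\beta\right] .
\label{V}
\ee
Here $\Vi$ is~\eref{Vinf} with $Y$ given by~\eref{rule}. Both \eref{metric}
and~\eref{V} are regular at the zeros of $\Wi$.

By~\eref{expand} the quantities $u$, $\beta$ and $u_i\rmd T^i$ all start at second
order in $z$. The action therefore has no term linear in $z$. It follows that
$T=T_0$ solves the moduli equations for every configuration of the inflation
sector, homogeneous or not. The remaining equations are those of the inflation
sector in isolation. This exact truncation is an instance of the general
criterion of~\cite{AHS1}.

We next turn to stability. On a real solution the term $c\,u\,\partial_Y\Vi$ in
the expansion of~\eref{V} vanishes by~\eref{real}. The cross term in
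$|\Wi-\rmi c\,\partial_\phi\Wi|^2$ vanishes too. To second order in $z$ we are
left with
\be
V_F=\Vi+\Vi\,u+\mu^2\beta\, ,\qquad \mu^2=\mg^2+c^2F^2\, ,
\label{V2}
\ee
and the moduli masses are
\be
m_\pm^2=(1\pm x)^2\left(\mg^2+c^2F^2\right)+(1\pm x)\Vi\, .
\label{masses}
\ee
The modulino mass is $x\,\mg\,|1-\rmi cw|=x\mu$. The new term is thus a
supersymmetric mass, generated by the inflaton $F$-term in the manner of Giudice
and Masiero~\cite{GM}. Unlike the first term, it does not vanish with the
gravitino mass.

Suppose that $\mg\neq0$ and $0\leq\Vi\leq\gamma F^2$ along the solution, for some
constant $\gamma>0$. If the inflaton $F$-term supplies the vacuum energy, as it
does in~\eref{valley}, then $\gamma=1$. Clearly $m_+^2>0$ for all $x$, and
$m_-^2>0$ for $x<1$. For $x>1$,
\be
m_-^2\geq(x-1)^2\mg^2+(x-1)\left[c^2(x-1)-\gamma\right]F^2\, .
\label{lower}
\ee
We exclude $x_i=1$, which corresponds to a modulus that is massless in the vacuum.
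Then all the moduli masses are positive, at every Hubble scale and for every
gravitino mass, provided that
\be
c^2(x_i-1)\geq\gamma\qquad\mbox{for each } x_i>1\, .
\label{threshold}
\ee
The condition is sharp. When $\Vi=\gamma F^2$ the bound~\eref{lower} is an
equality, so if \eref{threshold} fails there is a tachyon for small enough
$\mg/F$. Every non-degenerate supersymmetric AdS minimum has $x_i>2$. Hence for
$\gamma=1$ the single choice $c=1$ stabilises all of them, while for $c=0$ each
of them is eventually destabilised. For KKLT the condition is $c^2(1+\xi)\geq1$.

The masses~\eref{masses} refer to a fixed inflaton. The metric~\eref{metric}
couples the moduli to the inflaton velocity, and we must check that this does not
undo the result. On a real solution $\Re\theta/\rmd t=\dot\sigma-c\Im(u_i\dot T^i)$,
and $\Im\theta$ contributes only at fourth order in $z$. The moduli do not mix
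with the inflaton or metric perturbations at quadratic order. For each of them
\be
\fl
\mathcal{L}_2=|\dot z|^2-\frac{|\nabla z|^2}{R^2}
-2c\dot\sigma\Im(\bar z\dot z+xz\dot z)-\Vi\,u-\mu^2\beta\, ,
\label{L2}
\ee
where $R(t)$ is the scale factor. The term in $\bar z\dot z$ is removed by
setting $z=\e^{\rmi c\sigma}\chi$. The term in $z\dot z$ can be integrated by
parts, using the inflaton equation $2(\ddot\sigma+3H\dot\sigma)=-V_{,\sigma}$.
This gives
\bea
\mathcal{L}_2&=&|\dot\chi|^2-\frac{|\nabla\chi|^2}{R^2}-P|\chi|^2-\Re(Q\chi^2)\, ,
\nonumber\\
P&=&\Vi+(1+x^2)\mu^2+c^2\dot\sigma^2\, ,\label{PQ}\\
Q&=&x\left(\Vi+2\mu^2-\frac{\rmi c}{2}V_{,\sigma}\right)\e^{2\rmi c\sigma}\, .
\nonumber
\eea
No slow-roll approximation has been made. The two real components of $\chi$ have
a symmetric mass matrix $\MM$ with eigenvalues $P\pm|Q|$, and
\be
P-|Q|\geq m_-^2+c^2\dot\sigma^2-\frac{cx}{2}|V_{,\sigma}|\, .
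\label{eig}
\ee

Positive instantaneous masses do not by themselves exclude a resonance. To do
so, treat a Fourier mode as a real two-vector obeying
$\ddot\chi+3H\dot\chi+\MM_k\chi=0$, with $\MM_k=\MM+k^2/R^2$. If $P>|Q|$ we can
define $y=\MM_k^{-1}\dot\chi$ and
\be
I=\chi^T\chi+y^T\MM_k\,y\, ,\qquad
\dot I=-y^T\left(6H\MM_k+\dot\MM_k\right)y\, .
\ee
The gradient term contributes $4Hk^2/R^2\geq0$ to the bracket. So $I$ cannot
increase, and every mode obeys $\chi^T\chi\leq I(t_{\rm initial})$, as long as
\be
P>|Q|\, ,\qquad |\dot P|+|\dot Q|\leq6H\,(P-|Q|)\, .
\label{nogrowth}
\ee
These conditions hold comfortably in slow roll. Take $\Vi=F^2$, $x\gg1$ and
$c\lesssim1$, with a modest margin $c^2(x-1)\geq2$. Then
$m_-^2\geq(x-1)^2\mu^2/2$. Slow roll gives $|\dot\sigma|=\sqrt\epsilon\,H$ and
$|V_{,\sigma}|=2\sqrt\epsilon\,\Vi$, so the last term of~\eref{eig} is a
relative correction of order $\sqrt\epsilon/(cx)$. The fastest variation comes
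from $\mg^2$, and for our examples $|\partial_\sigma\mg^2|=2\mg F\leq\mu^2/c$. The
ratio of the two sides of the second condition is therefore of order
$\sqrt\epsilon/c$.

Finally, a local minimum is of little use if the barrier around it is negligible.
The closed form~\eref{V} lets us bound the barrier in the hybrid model. On the
inflationary branch $\phi^\pm=0$ we have $f=\lambda v^2(s+\rmi\rho)$ and
$\rho=(Y-cu)/2$, so
\be
\fl
\frac{V_F}{V_*}=\e^{u+Y^2/2}\left[(1+Y\rho)^2+Y^2s^2
+\beta\,\frac{s^2+(Y/2-\tilde c)^2}{1+cY}\right] ,\qquad
\tilde c=c\left(1+\frac u2\right) .
\label{Vhyb}
\ee
We drop the terms in $s^2$ and use $\e^{Y^2/2}\geq1$ and
$(1+Y\rho)^2\geq1+Y^2-cuY$. The function $(Y/2-\tilde c)^2/(1+cY)$ is convex for
$1+cY>0$, so it lies above its tangent $\tilde c^2-\tilde c(1+c\tilde c)Y$.
Minimising the resulting quadratic over $Y$, we obtain
\be
\frac{V_F}{V_*}\geq\e^u\left\{1+\tilde c^2\beta
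-\frac14\left[cu+\tilde c\,(1+c\tilde c)\,\beta\right]^2\right\} .
\label{general}
\ee
This holds for any moduli sector and for all allowed values of $\phi$. The
right-hand side does not involve $\lambda$, $v$ or $m$.

We now apply it to KKLT with $\xi\geq40$ and $c=1/2$, on the closed curve
$|\zeta|=1/2$ around $T_0$. There $|\tau|\leq\ln2$, and
$|\tau(1-\zeta)|\leq\frac32\ln\frac32<0.61$. The numerator of the fraction
in~\eref{KKLT} then has modulus between $0.5$ and $0.568$, and the denominator
between $0.9625$ and $1.0375$. Thus
\be
0.69\leq\beta\leq1.05\, .
\ee
The part of $u$ linear in $1/\xi$ is $(6/\xi)\Re[\zeta+\ln(1-\zeta)]$. Its size is
at most $(6/\xi)(\ln2-1/2)<0.029$. From
$|\ln(1+\delta)-\delta|\leq|\delta|^2/(2-2|\delta|)$, the remainders of the two
logarithms add up to less than $0.004$. Hence $|u|\leq0.033$, which gives
$\tilde c^2\geq0.241$ and $\tilde c(1+c\tilde c)\leq0.638$. The braces
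in~\eref{general} are then at least
\be
1+0.241\beta-\frac14(0.0165+0.638\beta)^2\, .
\ee
This is concave in $\beta$, and exceeds $1.114$ at both ends of the allowed
interval. Multiplying by $\e^{-0.033}$ we arrive at
\be
V_F\geq1.07\,V_*\qquad\mbox{on }|\zeta|=\frac12\, .
\label{barrier}
\ee
Any path on the inflationary branch from $T_0$ to infinite volume must cross this
curve. The bound on $u$ holds inside the curve as well, so \eref{Vhyb} exceeds
$50$ near the edge $Y=-2$ of the allowed region, which offers no way round. The
barrier is thus at least $7\%$ of the inflationary energy, however light the
gravitino is.

\section{Inflationary predictions}
\label{s:inf}

At tree level the predictions are those of the inflation sector alone. It remains
to estimate the effect of moduli loops, and to see what happens when inflation
ends. The estimates in this section use standard approximations, and are not
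exact statements like those above.

\subsection{Hybrid inflation}

From~\eref{Vinf} and~\eref{hyb}, the squared masses of the waterfall fields are
\be
\lambda^2\sigma^2+V_*(1+s^2)\pm\lambda^2v^2(1+2s\sigma)\, ,
\ee
in agreement with~\cite{DP}. They reduce to the global SUSY values for
$\sigma\ll1$ and $m\ll\lambda v^2/\sigma$. This upper bound on $m$ is a property
of the inflation sector, and it remains. The lower bound~\eref{multbound} is
replaced by $(x-1)(c^2+s^2)>1$, which holds for every $m$ once \eref{threshold}
is satisfied.

The inflaton slope comes from the Coleman-Weinberg potential~\cite{CW}, to which
the moduli also contribute. Write $q=c^2+s^2$. The scalars have
$m_\pm^2=V_*[(1+x^2)q+1\pm x(2q+1)]$ and the modulino has squared mass $x^2qV_*$.
Therefore
\be
\fl
\mathrm{Str}\,M^2=2V_*(q+1)\, ,\qquad
\mathrm{Str}\,M^4=2V_*^2\left[x^2(6q^2+6q+1)+(q+1)^2\right] .
\ee
The inflaton-dependent part of the first supertrace is $2\mg^2$, as it is for any
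spectator multiplet and for $c=0$. The second gives a slope
$x^2V_*^2s\,(6q+3)L/(8\pi^2)$ in $\sigma$, where $L=|\ln(x^2qV_*/\Lambda^2)|$ is the
large logarithm and $\Lambda$ the cut-off. The waterfall fields give
$\lambda^2V_*/(8\pi^2\sigma)$. The ratio of the two is
\be
(6q+3)\,x^2v^4s\,\sigma L\, .
\label{ratio}
\ee

As an example take $\lambda=0.1$, $c=1/2$, $x=70$ and $m=10^{-15}$, which is
$2.4$~TeV. Then $H\approx8\times10^{11}$~GeV, and $\sigma\approx0.09$ sixty
$e$-folds before the end of inflation. The ratio~\eref{ratio} is below $10^{-6}$.
The modulus mass is about $60H$ during inflation and about $170$~TeV today. With
$c=0$ the same moduli sector would need $m_{3/2}>1.6\times10^{11}$~GeV, almost
eight orders of magnitude larger.

The spectral index is the familiar $n_s\approx0.98$, which is somewhat higher
than current data prefer~\cite{ACT}. With a canonical K\"ahler potential and an
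additive SUSY-breaking sector, the soft linear term can lower it~\cite{BDKS}. On
the real axis that model also belongs to the class of section~\ref{s:sector}, with
$\gamma\approx1$, so \eref{threshold} applies to it too.

After the waterfall the energy moves back and forth between the $F$-terms of
$\phi$ and $\phi^\pm$, and $m_-^2$ can be briefly negative. The oscillation
frequency $M_I=\sqrt2\lambda v$ is much larger than the moduli masses when
$cxv\ll1$, so we may average over it. In our example $cxv\approx0.08$. With $p$
the momentum conjugate to $z$, the long-wavelength Hamiltonian that follows
from~\eref{L2} is, up to powers of $R$,
\be
\mathcal{H}=|p-\rmi c\dot\sigma\,u_z|^2+\Vi\,u+\mu^2\beta\, .
\ee
The term linear in $\dot\sigma$ averages to zero, and the quadratic one adds
$c^2\langle\dot\sigma^2\rangle$ to $\mu^2$. Near the vacuum
$\Vi\approx F^2+M_I^2(\sigma-m/\lambda)^2$, so the virial theorem gives
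$\langle F^2\rangle+\langle\dot\sigma^2\rangle=\langle\Vi\rangle$. The averaged
masses are then~\eref{masses} with both $F^2$ and $\Vi$ replaced by
$\langle\Vi\rangle$. For real harmonic oscillations, the condition
$c^2(x-1)\geq1$ thus continues to protect the modulus after inflation.

One constant does have to be matched. We defined $u$ to vanish at $T_0$, which
makes the minimum of $K_{\rm inf}$ coincide with real $\phi$. If instead
$Y=2\rho+cu+\delta$, the moduli still stay exactly at $T_0$. For small $\delta$
and $s$, however, $\Vi/V_*\approx1+3Y^2/2-\delta\,Y$, and the valley moves to
$\rho\approx-\delta/3$. It reaches the waterfall only if $|\delta|\lesssim3v$.
This is a condition at the per cent level. It does not become more severe as the
gravitino is made lighter, whereas the KL tuning in~\eref{DPbound} is at least
one part in $10^5$ when $m_{3/2}\lesssim10^{-3}H$.

\subsection{Large-field inflation}

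Nothing in the derivation of~\eref{threshold} relied on the hybrid form of $f$.
Dall'Agata and Zwirner~\cite{DZ} showed that $\Wi=(1+\sqrt3S)f(\phi)$, with $f$
real on the real axis, gives $\Vi=f'(\sigma)^2$. The integration constant in $f$
sets the gravitino mass. These models have $F^2=\Vi$ and $\mg=|f|$, so
\be
m_\pm^2=(1\pm x)^2\left(f^2+c^2f'^2\right)+(1\pm x)f'^2\, .
\ee
For $c^2(x-1)\geq1$ and $f\neq0$ these are positive along the whole real axis,
from the inflationary region to the vacuum.

For instance, the Starobinsky potential $3H^2(1-\e^{-2\sigma/\sqrt3})^2$ follows
from
\be
f=m+\sqrt3H\left[\sigma+\frac{\sqrt3}{2}\left(\e^{-2\sigma/\sqrt3}-1\right)\right]
\geq m\, .
\ee
Near the vacuum $f\approx m+H\sigma^2$. With $c=0$ the modulus is tachyonic around
$\sigma\approx x^{-1/2}$ unless $m\gtrsim H/x$. With mixing there is no such
bound, and $H\sim10^{13}$~GeV is compatible with a TeV gravitino. In this case
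the first oscillations have $cx\sigma\gtrsim1$, so the averaging argument does not
cover them.

\section{Conclusions}
\label{s:conc}

Adding K\"ahler functions removes the force that inflation exerts on the moduli,
but leaves a tachyonic mass term that grows with $H$. This is why the model of
Davis and Postma needs either a heavy gravitino or a tuned racetrack. We have
shown that a Green-Schwarz mixing with the inflaton keeps the first property and
cures the second. The moduli remain exactly at their vacuum values, and they are
stable for all $H/m_{3/2}$ precisely when $c^2(x-1)\geq1$, if the inflaton
$F$-term supplies the vacuum energy. The result holds for any number of moduli,
and the linear stability persists when the inflaton rolls. For KKLT and hybrid
inflation the minimum is protected by a barrier proportional to the inflationary
energy. The lower bound on the gravitino mass disappears.

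The construction has limits. It is a four-dimensional SUGRA model, and we have
not derived the mixing or the superpotential~\eref{GS} from a type IIB
compactification. The induced moduli masses, of order $cxH$, must lie below the
cut-off of that description. SUSY breaking has to be placed outside the truncated
moduli sector, and hybrid inflation needs one constant matched at the per cent
level. We have also not treated inhomogeneous preheating. The mixing allows the
inflaton to decay into moduli, and their abundance should be computed in any
complete model of reheating.

\end{document}
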